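\documentclass{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{section}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Cabled braids and first letters]{Cabled braids, first letters, and the loop space of the $2$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aim of this article is a short proof of the theorem of F.~R.~Cohen
and J.~Wu that Milnor's model $F[S^1]$ for the loop space of the
$2$-sphere embeds in the simplicial group of pure braids. The proof
lets braids act on the fundamental group of a punctured sphere, and
has two steps:
\begin{enumerate}
\item in a suitable free basis, the $k$-th cabled braid conjugates
each generator by the $k$-th generator or by its inverse, and
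\item the first letter of a reduced word then detects every
non-trivial word in these braids.
\end{enumerate}
The same action also gives the Cohen--Wu embeddings of Lie algebras,
over the integers and modulo every prime.
\end{abstract}

\maketitle

\section{Two simplicial groups, and one letter}

E.~Artin \cite{A1,A2} introduced the braid group $B_n$, with generators
$\sigma_1,\dots,\sigma_{n-1}$, along with an action of $B_n$ on a free
group. This article uses that action to explain a connection, found by
Cohen and Wu, between the pure braid groups $P_n\subset B_n$ and the
homotopy groups of the $2$-sphere.

Two simplicial groups are involved. The first is Milnor's construction
$F[S^1]$ on the simplicial circle $S^1=\Delta[1]/\partial\Delta[1]$, a
model for $\Omega S^2$ \cite{Milnor}. In degree $n$ it is the free
group $F_n$ on the simplices
$$x_k=\langle 0^k,1^{n+1-k}\rangle=s_0^{k-1}s_1^{n-k}\langle 0,1\rangle,
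\qquad 1\leq k\leq n.$$
The second, $\AP_*$, is $P_{n+1}$ in degree $n$. Its face $d_i$ deletes
the $(i+1)$-st strand, and its degeneracy $s_i$ replaces that strand by
two parallel copies \cite{CW1,BCWW}.

Both faces of $A_{1,2}=\sigma_1^2\in P_2$ are trivial. Sending
$\langle 0,1\rangle$ to $A_{1,2}$ therefore determines a morphism of
simplicial groups
$$\Theta\colon F[S^1]\to\AP_*,$$
written $\Theta_n\colon F_n\to P_{n+1}$ in degree $n$. The braid
$\Theta_n(x_k)$ is the \emph{$(k,n+1-k)$-cable} of $\sigma_1^2$: the
first strand is replaced by $k$ parallel strands, and the second by
$n+1-k$. The main theorem of \cite{CW2}, Theorem 1.2 there, is the
following.

\begin{thm}[Cohen--Wu]\label{thm:main}
The morphism $\Theta$ is injective in every degree. Moreover,
\begin{enumerate}
\item its image is the smallest simplicial subgroup of $\AP_*$
containing $A_{1,2}$,
\item it identifies $\pi_nF[S^1]\cong\pi_{n+1}S^2$ with a sub-quotient
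of $P_{n+1}$, and
\item the realization of the simplicial set of cosets $\AP_*/F[S^1]$
has the homotopy type of $S^2$.
\end{enumerate}
\end{thm}

The difficulty is the injectivity. Cohen and Wu deduce it from the
integral case of the next result \cite[Theorems 9.1 and 11.6]{CW2},
which they obtain by a long computation with the infinitesimal braid
relations. Here $E_0^*$ and $E_0^{*,p}$ denote the Lie algebras
associated to the descending central series and to its mod-$p$
analogue.

\begin{thm}[Cohen--Wu]\label{thm:lie}
For every $n\geq1$ and every prime $p$, the maps
$$E_0^*(F_n)\to E_0^*(P_{n+1})\quad\text{and}\quad
E_0^{*,p}(F_n)\to E_0^{*,p}(P_{n+1})$$
induced by $\Theta_n$ are injective.
\end{thm}

The closest earlier work is that of V.~Ionin \cite{I1}, who proved that
$\Theta$ is injective without Lie algebras. He changes generators,
moves the image by an automorphism of $P_{n+1}$ into a subgroup
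$F_n\rtimes\mathbb Z^{n-1}$, and presents that subgroup as an HNN
extension. Britton's lemma and a simultaneous induction on three
statements then finish his proof.

The proof of injectivity given here rests on one formula. After the
product of the generators in Artin's free group is set equal to $1$,
there is a basis $u_1,u_2,\dots$ on which the $k$-th cable acts by
$$u_j\mapsto u_k^{\pm1}\,u_j\,u_k^{\mp1}.$$
A non-zero power of this automorphism takes a reduced word beginning
with any other generator to one beginning with $u_k^{\pm1}$, and so the
cables satisfy no relation. The only inputs are the existence of
Artin's action and the uniqueness of reduced words. No presentation or
decomposition of $P_{n+1}$ is used, and there is no induction on the
number of strands. Theorem \ref{thm:lie} is not needed for Theorem
\ref{thm:main}, but it follows from the same formula and is proved
separately in section \ref{sec:lie}.

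The techniques have a history. The last step is Klein's ping-pong
argument, which Ionin \cite{I2} has applied, through normal forms in
HNN extensions, to other free subgroups of $P_{n+1}$. D.~Larue
\cite{Larue} showed that certain braids are non-trivial by following
the first letter of a reduced word under a braid action. Crisp and
Paris \cite{CP} and L\"onne \cite{Lonne} used related actions to
determine subgroups generated by powers of braids. The basis of partial
products used below is classical, and a version of it appears in
\cite{I1}. What is added here is the observation that, on the sphere
and in this basis, the cables act in a form to which ping-pong applies
directly.

\medskip
\noindent{\bf Contents}
\begin{enumerate}
\item[1.] Two simplicial groups, and one letter
\item[2.] On cables, and the punctured sphere
\item[3.] Proof of Theorem \ref{thm:main}
\item[4.] On the descending central series, and the proof of Theorem
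\ref{thm:lie}
\item[5.] Appendix: two small examples
\end{enumerate}

\section{On cables, and the punctured sphere}\label{sec:cables}

This section computes the action of the cables on a free group. Fix
$n\geq1$. It is convenient to have one generator to spare, so double
the last strand once more and set
$$Y_k=s_n\Theta_n(x_k)\in P_{n+2},\qquad 1\leq k\leq n.$$
Thus $Y_k$ is the $(k,n+2-k)$-cable of $\sigma_1^2$.

Artin's action of $B_{n+2}$ on the free group with basis
$t_1,\dots,t_{n+2}$, written on the left, is given by
$$\sigma_i(t_i)=t_it_{i+1}t_i^{-1},\qquad \sigma_i(t_{i+1})=t_i,\qquad
\sigma_i(t_j)=t_j\quad(j\neq i,i+1).$$
It fixes $t_1\cdots t_{n+2}$, and so passes to the fundamental group of
the sphere with $n+2$ punctures,
$$G=\langle\, t_1,\dots,t_{n+2}\mid t_1\cdots t_{n+2}=1\,\rangle.$$
The group $G$ is free on the elements
\begin{equation}\label{eq:basis}
u_j=t_1\cdots t_j=(t_{j+1}\cdots t_{n+2})^{-1},\qquad 1\leq j\leq n+1.
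\end{equation}

\begin{lem}\label{lem:formula}
The braid $Y_k$ fixes $u_k$, and
$$Y_k(u_j)=\begin{cases}
u_k^{-1}u_ju_k&\text{if $j<k$,}\\
u_ku_ju_k^{-1}&\text{if $j>k$.}
\end{cases}$$
\end{lem}

\begin{proof}
Record a braid $\beta$ by the list
$(\beta(t_1),\dots,\beta(t_{n+2}))$ of elements of $G$. Multiplying
$\beta$ on the right by $\sigma_i$ replaces the entries $(g,h)$ in
positions $i,i+1$ by $(ghg^{-1},g)$. For $k+l=n+2$, the $(k,l)$-cable
of the single crossing $\sigma_1$ is
$$C_{k,l}=(\sigma_k\cdots\sigma_1)(\sigma_{k+1}\cdots\sigma_2)\cdots
(\sigma_{k+l-1}\cdots\sigma_l).$$
It moves each of the last $l$ entries in turn past the first $k$, with
the effect
$$(g_1,\dots,g_k,h_1,\dots,h_l)\mapsto
(gh_1g^{-1},\dots,gh_lg^{-1},g_1,\dots,g_k),\qquad g=g_1\cdots g_k.$$

Now $Y_k=C_{k,l}C_{l,k}$. Write $u=u_k$. The list of $C_{k,l}$ is
$$(ut_{k+1}u^{-1},\dots,ut_{n+2}u^{-1},\ t_1,\dots,t_k).$$
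Its first $l$ entries have product $u^{-1}$ by \eqref{eq:basis}. Hence
the list of $Y_k$ is
$$(u^{-1}t_1u,\dots,u^{-1}t_ku,\ ut_{k+1}u^{-1},\dots,ut_{n+2}u^{-1}).$$
Use the first expression for $u_j$ in \eqref{eq:basis} if $j\leq k$,
and the second if $j>k$.
\end{proof}

Let $U_j\subset G$ be the set of elements whose reduced word in
$u_1,\dots,u_{n+1}$ begins with $u_j$ or $u_j^{-1}$. These sets are
pairwise disjoint.

\begin{lem}\label{lem:letter}
If $j\neq k$ and $m\neq0$, then $Y_k^m(U_j)\subset U_k$.
\end{lem}

\begin{proof}
Again put $u=u_k$. Write the reduced word of $w\in U_j$ as
$$w=y_1u^{a_1}y_2u^{a_2}\cdots y_ru^{a_r},\qquad r\geq1,$$
where each $y_i$ is a single letter other than $u^{\pm1}$, and the
integers $a_i$ may be zero. To say that this word is reduced is to say
that $a_i\neq0$ whenever $y_{i+1}=y_i^{-1}$.

By Lemma \ref{lem:formula}, $Y_k^m$ fixes $u$ and sends $y_i$ to
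$u^{e_i}y_iu^{-e_i}$ with $e_i=\pm m$. Thus
$$Y_k^m(w)=u^{e_1}\,y_1\,u^{a_1-e_1+e_2}\,y_2\,u^{a_2-e_2+e_3}\cdots
y_r\,u^{a_r-e_r}.$$
If $y_{i+1}=y_i^{-1}$, then $e_{i+1}=e_i$, and the exponent between
these two letters is still $a_i\neq0$. So this word is reduced too, and
it begins with $u^{\pm1}$ because $e_1\neq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof that $\Theta$ is injective]
Let $x=x_{k_r}^{m_r}\cdots x_{k_1}^{m_1}$ be a non-trivial element of
$F_n$, with all $m_i\neq0$ and $k_{i+1}\neq k_i$. Since $u_{n+1}$ lies
in $U_{n+1}$ and $k_1\leq n$, applying Lemma \ref{lem:letter} $r$ times
gives
$$s_n\Theta_n(x)(u_{n+1})=Y_{k_r}^{m_r}\cdots Y_{k_1}^{m_1}(u_{n+1})
\in U_{k_r}.$$
As $k_r\leq n$, this element differs from $u_{n+1}$. Therefore
$\Theta_n(x)\neq1$.
\end{proof}

The other assertions are formal consequences, as they are in
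\cite{CW2}. They use three standard facts, due to Moore, Kan and
Milnor, about a simplicial group $H_*$ and its classifying complex
$\overline WH_*$; see \cite[Chapters III and V]{GJ} and \cite{Milnor}.
\begin{enumerate}
\item[(a)] Put $N_n(H_*)=\bigcap_{i\geq1}\ker d_i\subset H_n$ and
$Z_n(H_*)=N_n(H_*)\cap\ker d_0$, with $Z_0(H_*)=H_0$. Then
$\pi_n|H_*|\cong Z_n(H_*)/d_0N_{n+1}(H_*)$.
\item[(b)] If $H_*$ acts on a simplicial set $E$, freely in each
degree, and $|E|$ is contractible, then
$|E/H_*|\simeq|\overline WH_*|$.
\item[(c)] For a reduced simplicial set $K$, there are homotopy
equivalences $|\overline WF[K]|\simeq\Sigma|K|$ and
$|F[K]|\simeq\Omega\Sigma|K|$.
\end{enumerate}

\begin{proof}[Proof of assertions (1)--(3)]
Let $H_*$ be the image of $\Theta$. It is a simplicial subgroup of
$\AP_*$ generated by $A_{1,2}$ and its iterated degeneracies, which
proves (1). Since $H_*\cong F[S^1]$, facts (a) and (c) give
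$$\pi_{n+1}S^2\cong\pi_nF[S^1]\cong Z_n(H_*)/d_0N_{n+1}(H_*),$$
where $Z_n(H_*)\subset P_{n+1}$. This is (2).

Next, $|\AP_*|$ is contractible, for a reason noted in \cite{CW3}. It
is connected because $P_1$ is trivial. If $n\geq1$ and
$z\in Z_n(\AP_*)$, let $z'$ be $z$ with a straight strand added on the
left. Then $d_0z'=z$, while $d_iz'=1$ for $i\geq1$ because
$d_{i-1}z=1$. So all homotopy groups vanish by (a). The subgroup $H_*$
acts freely on $\AP_*$ by translation, and (b) and (c) give
$$|\AP_*/H_*|\simeq|\overline WF[S^1]|\simeq S^2.$$
This is (3).
\end{proof}

\section{On the descending central series, and the proof of Theorem
\ref{thm:lie}}\label{sec:lie}

This section derives Theorem \ref{thm:lie} by linearizing Lemma
\ref{lem:formula}. The idea of exhibiting a triangular matrix with
diagonal entries $\pm1$ is that of Cohen and Wu \cite[section 10]{CW2}.
Here the matrix comes from the action on $G$, so the structure of
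$E_0^*(P_{n+1})$ is not required.

Let $R$ be $\mathbb Z$ or $\mathbb Z/p$, and let $Q$ be a group. If
$R=\mathbb Z$, let $\Gamma^r(Q)$ be the descending central series. If
$R=\mathbb Z/p$, let it be the mod-$p$ series, whose $r$-th term is
generated by the $p^j$-th powers of commutators of length $s$ with
$sp^j\geq r$. Write $I(Q)$ for the augmentation ideal of $R[Q]$, and
$\gr R[Q]=\bigoplus_r I(Q)^r/I(Q)^{r+1}$. The following classical
results of Magnus, Witt and Zassenhaus are used; see
\cite[Chapter 5]{MKS} and \cite{Passi,Quillen}.
\begin{enumerate}
\item[(d)] If $g\in\Gamma^r(Q)$, then $g-1\in I(Q)^r$. The converse
holds when $Q$ is free.
\item[(e)] If $Q$ is free on $q_1,\dots,q_s$, then $\gr R[Q]$ is the
free associative $R$-algebra on the classes of $q_1-1,\dots,q_s-1$.
\end{enumerate}

In particular, $T=\gr R[G]$ is free on the classes $v_j$ of $u_j-1$,
for $1\leq j\leq n+1$. A pure braid $\beta$ sends each $t_i$ to a
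conjugate, so it acts trivially on $I(G)/I(G)^2$. The identity
$$(\beta-1)(ab)=(\beta-1)(a)\cdot\beta(b)+a\cdot(\beta-1)(b)$$
then shows that $\beta-1$ maps $I(G)^s$ into $I(G)^{s+1}$ and induces a
derivation of $T$. Thus $T$ is a graded module over $\gr R[P_{n+2}]$.
By Lemma \ref{lem:formula}, the class of $Y_k-1$ acts as the derivation
$D_k$ with
$$D_k(v_j)=\sgn(j-k)\,(v_kv_j-v_jv_k).$$
The derivations $D_1,\dots,D_n$ preserve $L=Tv_1+\dots+Tv_n$.

Call a monomial $M=v_{j_r}\cdots v_{j_1}v_{j_0}$ \emph{marked} if
$j_0=n+1$ and $j_1,\dots,j_r\leq n$. Marked monomials are linearly
independent modulo $L$. The \emph{weight} of $M$ is the sequence
$$\omega(M)=(|j_1-j_0|,\ |j_2-j_1|,\ \dots,\ |j_r-j_{r-1}|),$$
and weights of equal length are ordered lexicographically.

\begin{lem}\label{lem:triangular}
Let $1\leq k_1,\dots,k_r\leq n$. Modulo $L$, the element
$D_{k_r}\cdots D_{k_1}(v_{n+1})$ is
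$\pm v_{k_r}\cdots v_{k_1}v_{n+1}$ plus a linear combination of marked
monomials of the same degree and strictly smaller weight.
\end{lem}

\begin{proof}
Let $M=v_{j_r}\cdots v_{j_0}$ be marked, and let $k\leq n$. Define signs
$\epsilon_0,\dots,\epsilon_r$ by $\epsilon_i=\sgn(j_i-k)$ if
$j_i\neq k$, and $\epsilon_i=\epsilon_{i-1}$ if $j_i=k$. This makes
sense because $j_0\neq k$. In both cases
$D_k(v_{j_i})=\epsilon_i(v_kv_{j_i}-v_{j_i}v_k)$, so
$$D_k(M)\equiv\epsilon_r\,v_kM+
\sum_{i=1}^r(\epsilon_{i-1}-\epsilon_i)\,M_i\pmod L,$$
where $M_i$ is $M$ with $v_k$ inserted between $v_{j_i}$ and
$v_{j_{i-1}}$.

Suppose that $\epsilon_{i-1}\neq\epsilon_i$. Then $j_i\neq k$, and $k$
either equals $j_{i-1}$ or lies strictly between $j_{i-1}$ and $j_i$.
Hence $|k-j_{i-1}|<|j_i-j_{i-1}|$. So $\omega(M_i)$ agrees with
$\omega(M)$ in its first $i-1$ entries and is smaller in the $i$-th.

Thus the first $r$ entries of the weight form $\omega(M)$ for the term
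$v_kM$, and form a smaller sequence for every other term of $D_k(M)$.
In particular, if $M'$ is marked and $\omega(M')<\omega(M)$, then every
term of $D_k(M')$ modulo $L$ has smaller weight than $v_kM$. The lemma
follows by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
Consider the composite
$$\gr R[F_n]\xrightarrow{\ \Theta_n\ }\gr R[P_{n+1}]
\xrightarrow{\ s_n\ }\gr R[P_{n+2}]
\xrightarrow{\ \xi\mapsto\xi\cdot v_{n+1}\ }T/L.$$
By (e), the classes of the products $(x_{k_r}-1)\cdots(x_{k_1}-1)$ form
a basis of the source. Their images are the elements
$D_{k_r}\cdots D_{k_1}(v_{n+1})$. Order the marked monomials of each
degree by weight, breaking ties arbitrarily. By Lemma
\ref{lem:triangular}, the images are given in terms of these monomials
by a triangular matrix with diagonal entries $\pm1$. So the composite
is injective, and hence so is its first arrow.

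Now let $x\in\Gamma^r(F_n)$ satisfy
$\Theta_n(x)\in\Gamma^{r+1}(P_{n+1})$. By (d), $x-1$ lies in
$I(F_n)^r$ and its image lies in $I(P_{n+1})^{r+1}$. The injectivity
just proved gives $x-1\in I(F_n)^{r+1}$, and then
$x\in\Gamma^{r+1}(F_n)$ by (d).
\end{proof}

\section{Appendix: two small examples}

Both arguments are illustrated here for $n=2$.

\begin{enumerate}
\item Write $a,b,c$ for $u_1,u_2,u_3$. The commutator
$x_1^{-1}x_2^{-1}x_1x_2$, which represents the Hopf map \cite{CW2},
acts on $c$ in four steps. At each step the first letter names the
cable applied last:
\begin{align*}
Y_2(c)&=bcb^{-1},\\
Y_1Y_2(c)&=abcb^{-1}a^{-1},\\
Y_2^{-1}Y_1Y_2(c)&=bab^{-1}cba^{-1}b^{-1},\\
Y_1^{-1}Y_2^{-1}Y_1Y_2(c)&=a^{-1}bab^{-1}cba^{-1}b^{-1}a.
\end{align*}
\item Modulo $L$,
$$D_2D_1D_2(v_3)\equiv-v_2v_1v_2v_3+2\,v_1v_2v_2v_3.$$
The two monomials have weights $(1,1,1)$ and $(1,0,1)$.
\end{enumerate}

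\begin{thebibliography}{99}

\bibitem{A1} E.~Artin, \emph{Theorie der Z\"opfe}, Abh. Math. Sem.
Univ. Hamburg \textbf{4} (1925), 47--72.

\bibitem{A2} E.~Artin, \emph{Theory of braids}, Ann. of Math.
\textbf{48} (1947), 101--126.

\bibitem{BCWW} A.~J.~Berrick, F.~R.~Cohen, Y.~L.~Wong and J.~Wu,
\emph{Configurations, braids, and homotopy groups}, J. Amer. Math. Soc.
\textbf{19} (2006), 265--326.

\bibitem{CW1} F.~R.~Cohen and J.~Wu, \emph{On braid groups, free
groups, and the loop space of the $2$-sphere}, in: Categorical
decomposition techniques in algebraic topology, Progr. Math.
\textbf{215}, Birkh\"auser, 2004, 93--105.

\bibitem{CW2} F.~R.~Cohen and J.~Wu, \emph{Braid groups, free groups,
and the loop space of the $2$-sphere}, arXiv:math/0409307 (2004). See
also \emph{Artin's braid groups, free groups, and the loop space of the
$2$-sphere}, Q. J. Math. \textbf{62} (2011), 891--921. Theorem and
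section numbers refer to the arXiv version.

\bibitem{CW3} F.~R.~Cohen and J.~Wu, \emph{On braid groups and homotopy
groups}, Geom. Topol. Monogr. \textbf{13} (2008), 169--193.

\bibitem{CP} J.~Crisp and L.~Paris, \emph{The solution to a conjecture
of Tits on the subgroup generated by the squares of the generators of
an Artin group}, Invent. Math. \textbf{145} (2001), 19--36.

\bibitem{GJ} P.~G.~Goerss and J.~F.~Jardine, \emph{Simplicial homotopy
theory}, Progr. Math. \textbf{174}, Birkh\"auser, 1999.

\bibitem{I1} V.~Ionin, \emph{On injectivity of Cohen--Wu homomorphism},
arXiv:2507.09636 (2025).

\bibitem{I2} V.~Ionin, \emph{Ping-pong for basis-conjugating
HNN-extension of free group}, arXiv:2509.19635 (2025).

\bibitem{Larue} D.~M.~Larue, \emph{On braid words and irreflexivity},
Algebra Universalis \textbf{31} (1994), 104--112; arXiv:math/9204208.

\bibitem{Lonne} M.~L\"onne, \emph{Presentations of subgroups of the
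braid group generated by powers of band generators}, arXiv:0904.1469
(2009).

\bibitem{MKS} W.~Magnus, A.~Karrass and D.~Solitar,
\emph{Combinatorial group theory}, Interscience, 1966.

\bibitem{Milnor} J.~Milnor, \emph{On the construction $FK$}, in:
J.~F.~Adams, Algebraic topology: a student's guide, London Math. Soc.
Lecture Note Ser. \textbf{4}, Cambridge Univ. Press, 1972.

\bibitem{Passi} I.~B.~S.~Passi, \emph{Group rings and their
augmentation ideals}, Lecture Notes in Math. \textbf{715}, Springer,
1979.

\bibitem{Quillen} D.~G.~Quillen, \emph{On the associated graded ring of
a group ring}, J. Algebra \textbf{10} (1968), 411--418.

\end{thebibliography}

\end{document}
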